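\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Uniform approximation in Lorentz spaces]{Uniform approximation in abstract Lorentz spaces and their K\"othe duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lorentz space $\Lambda_{p,w}$ with a decreasing weight, and every Marcinkiewicz space $M_W$, has the uniform approximation property with constant one. In particular weak $L_p$, $1<p<\infty$, and all its successive duals have the metric approximation property. This follows from a transfer theorem: the lattice version of the uniform approximation property passes, with the same constant, from a fully symmetric space $E$ to the abstract Lorentz space $\Lambda_{E,w}$ and to its K\"othe dual $Q_{E',w}$. Neither regularity of the weight nor order continuity is needed. As a consequence, all Orlicz-Lorentz spaces and their duals have the uniform approximation property. On the other hand, apart from trivial cases, every Marcinkiewicz space contains a fully symmetric space which has the Fatou property and an equivalent fundamental function, and fails the approximation property.
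\end{abstract}

\maketitle

Let $w$ be a positive, decreasing, locally integrable weight on $I=(0,a)$, $0<a\le\infty$, and let $W(t)=\int_0^t w$. The Lorentz spaces $\Lambda_{p,w}$, $1\le p<\infty$, and the Marcinkiewicz space $M_W$ are defined by the norms
\[
\|f\|_{\Lambda_{p,w}}=\Big(\int_I (f^*)^pw\Big)^{1/p},\qquad
\|f\|_{M_W}=\sup_{t\in I}\frac1{W(t)}\int_0^t f^*.
\]
The choice $W(t)=t^{1-1/p}$ turns $M_W$ into weak $L_p$. Kami\'nska and Raynaud \cite{KR} placed both families in one scheme. To a fully symmetric space $E$ on $J=W(I)$ they attach the abstract Lorentz space $\Lambda_{E,w}$, normed by $\|f^*\circ W^{-1}\|_E$, and they identify its K\"othe dual with a space $Q_{E',w}$ whose norm is computed from Halperin's level function. For instance $\Lambda_{L_p,w}=\Lambda_{p,w}$ and $Q_{L_\infty,w}=M_W$.

Once these duals are identified, one wants to know what kind of Banach spaces they are. They are often non-separable, and their own duals are complicated already for weak $L_p$ \cite{Cw}. This paper addresses one of the first questions that can be asked about them: \emph{do they have the approximation property?} For a separable symmetric space, conditional expectations give a positive answer at once; see \cite{CL}, and \cite{Mar} for averaging in more general lattices. For weak $L_p$ this method cannot work. A finite rank operator which is bounded on both $L_1(0,1)$ and $L_\infty(0,1)$ has its range in $L_\infty$, while $t^{-1/p}$ lies at a positive distance from $L_\infty$ in weak $L_p$.

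The right framework is the \emph{uniform approximation property} (UAP) of Pe\l czy\'nski and Rosenthal \cite{PR}. It requires that every $k$-dimensional subspace be fixed by an operator of controlled norm whose rank is bounded in terms of $k$ alone. Heinrich \cite{He} proved that it is self-dual, so it passes to all successive duals. The UAP was established for $L_p$ in \cite{PR}, for reflexive Orlicz spaces by Lindenstrauss and Tzafriri \cite{LT76}, and for $H^1$ by Jones \cite{Jo}; further examples are in \cite{FJP}. Symmetry alone does not imply it, because of Szankowski's lattice \cite{Sz}, and a recent preprint \cite{HX} shows that it fails in all Schatten classes $S_p$, $p\ne2$. As far as we know, neither the UAP of Lorentz spaces nor the approximation property of weak $L_p$ has been established before.

Say that a Banach lattice $X$ has the \emph{order $\lambda$-UAP} if all the spaces $X(\ell_\infty^n)$ have the UAP with constant $\lambda$. Our main result is that, for every weight $w$ as above,
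\begin{equation}\label{eq:main}
E\hbox{ has the order $\lambda$-UAP}\ \Longrightarrow\ \Lambda_{E,w}\hbox{ and }Q_{E',w}\hbox{ have the order $\lambda$-UAP.}
\end{equation}
Since $L_p$ has the order $1$-UAP, all the spaces $\Lambda_{p,w}$ and $M_W$ have the UAP with constant one. Since the conclusion of (\ref{eq:main}) repeats its hypothesis, the two constructions may be iterated freely.

In section \ref{sec:step} we put approximating operators on $E$ into a convenient form. The Lorentz half of (\ref{eq:main}) is proved in section \ref{sec:Lorentz}. We measure sets by the subadditive set function $c(A)=W(m(A))$. Up to a small error, $k$ given functions are constant on the members of a partition which has boundedly many members at each dyadic scale of $c$. When gaps are opened between the scales, $c$ becomes almost additive. The resulting space of step functions is then an $E$-sum of finite-dimensional blocks of boundedly many types, and an operator on $E$ can be transplanted to it. The K\"othe duals are treated in section \ref{sec:Q}.

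In section \ref{sec:OL} we apply the theorem to Orlicz-Lorentz spaces, with no growth condition on the Orlicz function. Section \ref{sec:examples} contains examples, including all normable classical Lorentz spaces with $p>1$ and an arbitrary weight. It also shows that the positive results for Lorentz and Marcinkiewicz spaces do not extend to the symmetric spaces lying between them.

Let us record what is borrowed. Sorting pieces into finitely many types by compactness goes back to \cite{PR, LT76}, and the count of shapes of an Orlicz function in section \ref{sec:OL} adapts the method of \cite{LT76}. The order UAP is modelled on the uniform order approximation property of Heinrich, Nielsen and Olsen \cite{HNO}. Averaging over a finite group, and over the position of gaps, are standard devices. The counterexample combines ideas of Szankowski \cite{Sz}, Johnson \cite{J} and Davis \cite{D}.

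\section{Preliminaries}

Scalars are real, and the terminology for Banach function spaces is that of \cite{BS, KR}. We write $m$ for Lebesgue measure, $d_f$ for the distribution function of $|f|$ and $f^*$ for its decreasing rearrangement. The relation $g\prec h$ means that $\int_0^t g^*\le\int_0^t h^*$ for all $t$. It is equivalent to
\[
\int(|g|-s)_+\,dm\le\int(|h|-s)_+\,dm\qquad\hbox{for all }s>0.
\]
A Banach function space $X$ is \emph{fully symmetric} if $g\prec h\in X$ implies $g\in X$ and $\|g\|_X\le\|h\|_X$. We put $\|f\|_X=\infty$ when $f\notin X$, and denote the fundamental function by $\phi_X$.

\begin{fact}\label{fact:maj}
{\rm(i)} If $d_g\le Cd_h$ with $C\ge1$, then $g\prec Ch$.

{\rm(ii)} If $g$ is supported by a countable disjoint union of sets $J_b$, and $g\chi_{J_b}\prec h\chi_{J_b}$ for every $b$, then $g\prec h$.
\end{fact}

Indeed, in (i) we have $g^*(t)\le h^*(t/C)$, and (ii) follows from the criterion above.

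From now on $w$ is a positive decreasing weight on $I=(0,a)$ with $W<\infty$ on $I$, and $E$ is a fully symmetric Banach function space on $J=(0,W(a))$, where $W(a)=\sup_I W$. The formula
\[
\|f\|_{\Lambda_{E,w}}=\|f^*\circ W^{-1}\|_E
\]
defines a fully symmetric Banach function space on $I$ \cite[Proposition 2.3]{KR}. For measurable $A\subset I$ put
\[
c(A)=W(m(A)).
\]
This set function is monotone, and it is countably subadditive because $W$ is concave and $W(0^+)=0$. The distribution function of $f^*\circ W^{-1}$ is $s\mapsto c\{|f|>s\}$. Thus Fact \ref{fact:maj}(i) gives, for $C\ge1$,
\begin{equation}\label{eq:dil}
c\{|g|>s\}\le C\,c\{|f|>s\}\hbox{ for all }s>0\ \Longrightarrow\ \|g\|_{\Lambda_{E,w}}\le C\|f\|_{\Lambda_{E,w}}.
\end{equation}

For $f\in L_1+L_\infty$ and $0<m(A)<\infty$, let $\mu_A(f)$ be the mean of $f$ on $A$. If $m(A)=\infty$, let $\mu_A(f)$ be the limit of the means on $A\cap(0,n)$ along a fixed free ultrafilter. For a countable family $\A$ of disjoint sets of positive measure put
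\[
P_\A f=\sum_{A\in\A}\mu_A(f)\chi_A .
\]
This positive projection is contractive on $L_1$ and on $L_\infty$. Hence $P_\A f\prec f$, and $P_\A$ is contractive on every fully symmetric space $X$. Its range in $X$ is denoted by $X_\A$.

Let $X$ be a Banach function space and $Y\ne\{0\}$ a finite-dimensional normed space. Then $X(Y)=X\otimes Y$ is the space of $Y$-valued functions, normed by $\big\|\,\|f(\cdot)\|_Y\big\|_X$. For an operator $T$ on $X$ we write $T_Y=T\otimes\mathrm{id}_Y$. If $T$ is positive, then $\|T_Yf\|_Y\le T(\|f\|_Y)$ a.e., and so $\|T_Y\|\le\|T\|$.

\begin{definition}
A Banach space $X$ has the \emph{$\lambda$-UAP} if for all $k\in\mathbb N$ and $\eps>0$ there is $N$ such that every subspace of dimension at most $k$ is fixed pointwise by an operator $T$ on $X$ with $\|T\|\le\lambda+\eps$ and $\operatorname{rank}T\le N$. A Banach function space $X$ has the \emph{order $\lambda$-UAP} if $X(\ell_\infty^n)$ has the $\lambda$-UAP for every $n$. Here $N$ may depend on $n$.
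\end{definition}

The $1$-UAP implies the metric approximation property. The $\lambda$-UAP passes to ranges of contractive projections, with the same $N$. The two results from the theory of the UAP that we need are the following.

\begin{fact}\label{fact:He}
{\rm(i)} \cite[\S9]{He} A Banach space has the $\lambda$-UAP if and only if its dual has the $\lambda$-UAP.

{\rm(ii)} \cite{LT76} A superreflexive space with the $\lambda$-UAP for some $\lambda$ has the $1$-UAP.
\end{fact}

\begin{lemma}\label{lem:crit}
Let $X$ be a Banach function space and $Y$ a finite-dimensional normed space. Each of the following conditions implies that $X(Y)$ has the $\lambda$-UAP.
\begin{itemize}
\item[(i)] For all $k,\eps$ there is $N$ such that any $f_1,\dots,f_k$ in the unit ball of $X$ admit an operator $T$ on $X$ with $\operatorname{rank}T\le N$, $\|T_Y\|\le\lambda+\eps$ and $\|Tf_i-f_i\|\le\eps$ for all $i$.
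\item[(ii)] The same holds for disjoint non-negative $f_1,\dots,f_k$, with a positive operator $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $(x_i)$ be an Auerbach basis of a $k$-dimensional subspace of $X(Y)$, with biorthogonal functionals $x_i^*\in X(Y)^*$ of norm one. Apply the hypothesis to the coordinates of the $x_i$ in an Auerbach basis of $Y$. Then $\|T_Yx_i-x_i\|\le\eps\dim Y$. The operator $T_Y+\sum_i x_i^*\otimes(x_i-T_Yx_i)$ fixes the subspace, has rank at most $N\dim Y+k$, and has norm at most $\lambda+\eps+k\eps\dim Y$.

(ii) Given arbitrary $f_i$ in the unit ball, put $f=\max_i|f_i|$ and let $\eta>0$. Divide $\supp f$ into $q\le\lceil2/\eta\rceil^k$ sets $\Omega_j$ on which every $f_i/f$ oscillates by at most $\eta$. Then $f_i=\sum_j\alpha_{ij}f\chi_{\Omega_j}+r_i$, with $|\alpha_{ij}|\le1$ and $|r_i|\le\eta f$. The hypothesis, applied to the functions $k^{-1}f\chi_{\Omega_j}$ with error $\eps'$, gives $T$ with
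\[
\|Tf_i-f_i\|\le qk\eps'+(1+\lambda+\eps')k\eta.
\]
Choosing first $\eta$ and then $\eps'$, we obtain (i).
\end{proof}

\begin{example}\label{ex:Lp}
\emph{The space $L_p(J)$, $1\le p\le\infty$, has the order $1$-UAP.}
\end{example}

\begin{proof}
Given disjoint non-zero $f_i\ge0$, choose positive functionals $\xi_i$ with $\xi_i(f_i)=1$ and $\|\xi_i\|=1/\|f_i\|_p$. Then $Tx=\sum_i\xi_i(x\chi_{\supp f_i})f_i$ is a positive contraction of rank $k$ which fixes every $f_i$.
\end{proof}

\section{An approximation lemma for step functions in $E$}\label{sec:step}

Let $(J_b)_{b\in B}$ be a countable family of disjoint bounded subintervals of $J$. Divide each $J_b$ into $H$ consecutive intervals $J_{b,1},\dots,J_{b,H}$ of equal length. Let $F$ be the space of real sequences $u$ on $B$ such that $\sum_b u(b)\chi_{J_b}\in E$. For a matrix $(u_{l,j})\in F^{H\times n}$ put
\[
\tn{(u_{l,j})}=\Big\|\sum_{b\in B}\sum_{l=1}^H\max_{j\le n}|u_{l,j}(b)|\,\chi_{J_{b,l}}\Big\|_E .
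\]

\begin{lemma}\label{lem:tensor}
Let $E$ have the order $\lambda$-UAP. Given $k,r,H,n$ and $\delta>0$ there is $N$ with the following property. For every family $(J_b)$ as above, every partition $B=B_1\cup\dots\cup B_r$ and all $u_1,\dots,u_k\in F$, there is a linear operator $S$ on $F$ of rank at most $N$ such that
\begin{itemize}
\item[(i)] $Su_i=u_i$ for all $i$;
\item[(ii)] $S(\chi_{B_t}u)=\chi_{B_t}Su$ for all $t\le r$ and $u\in F$;
\item[(iii)] $\tn{(Su_{l,j})}\le(\lambda+\delta)\tn{(u_{l,j})}$ for all $(u_{l,j})\in F^{H\times n}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the symmetry of $E$, a sequence $u$ belongs to $F$ if and only if $\sum_bu(b)\chi_{J_{b,l}}\in E$ for one value of $l$. Hence $Z=(F^{H\times n},\tn{\cdot})$ is isometric to the range in $E(\ell_\infty^n)$ of the averaging projection over the intervals $J_{b,l}$, and this projection is contractive. Let $V\subset F$ be the span of the sequences $\chi_{B_t}u_i$. Since $\dim V^{H\times n}\le krHn$, there is an operator $T$ on $Z$ which fixes $V^{H\times n}$, has norm at most $\lambda+\delta$, and has rank at most some $N_0=N_0(E,k,r,H,n,\delta)$.

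Let $\mathcal G$ be the group generated by the following maps of $Z$:
\begin{itemize}
\item[--] changing the sign of one entry $u_{l,j}$;
\item[--] permuting the indices $l$, or the indices $j$;
\item[--] multiplying all entries by one sequence of signs which is constant on each $B_t$.
\end{itemize}
These are isometries, they preserve $V^{H\times n}$, and $|\mathcal G|\le2^{r+Hn}H!\,n!$. The operator $\bar T=|\mathcal G|^{-1}\sum_{g\in\mathcal G}g^{-1}Tg$ fixes $V^{H\times n}$, commutes with $\mathcal G$, and has norm at most $\lambda+\delta$ and rank at most $|\mathcal G|N_0$. Commutation with the maps of the first kind forces $\bar T$ to act on each entry separately. The second kind forces it to act on all entries by the same operator $S$, and the third kind gives (ii).
\end{proof}

\section{Approximation in Lorentz spaces $\Lambda_{E,w}$}\label{sec:Lorentz}

\begin{theorem}\label{th:main}
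Let $E$ have the order $\lambda$-UAP. Then $\Lambda_{E,w}(Y)$ has the $\lambda$-UAP for every finite-dimensional normed space $Y$. In particular $\Lambda_{E,w}$ has the order $\lambda$-UAP. The bound on the rank depends only on $k$, $\eps$, $\dim Y$, $\lambda$ and the corresponding bounds for the spaces $E(\ell_\infty^n)$. It does not depend on $w$.
\end{theorem}

The proof is divided into three lemmas. In this section $X=\Lambda_{E,w}$. A set $A$ has \emph{size} $j\in\mathbb Z$ if $2^{j-1}<c(A)\le2^j$. A countable family of disjoint sets with $0<c(A)<\infty$ is \emph{$q$-sparse} if it contains at most $q$ sets of each size.

\begin{lemma}\label{lem:sparse}
For all $k$ and $\eps>0$ there is $q=q(k,\eps)$ such that any $f_1,\dots,f_k$ in the unit ball of $X$ admit a $q$-sparse family $\A$ with $\|f_i-P_\A f_i\|_X\le\eps$ for all $i$.
\end{lemma}

\begin{proof}
Put $f=\max_i|f_i|$, so that $\|f\|_X\le k$. Let $\eta=\eps/(4k)$ and $q_0=\lceil2/\eta\rceil^k$. For each $h\in\mathbb Z$ divide $\{2^{h-1}<f\le2^h\}$ into at most $q_0$ sets on which every $f_i$ oscillates by at most $\eta2^h$, and discard the null sets. If one of these sets has $c(A)=\infty$, then $m(A)=W(\infty)=\infty$, and we divide it further into sets $A^1,A^2,\dots$ with $c(A^j)=2^j$. The sets obtained from the level $h$ are said to have \emph{height} $h$. There are at most $q_0$ sets of any given height and size.

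A set of height $h$ and size $j$ forces $\|f\|_X\ge2^{h-1}\phi_E(2^{j-1})$. Hence, for each size $j$ that occurs, there is a set $A_j$ of size $j$ having the largest possible height $h_j$. For $r\ge0$ let $D_r$ be the union, over all $j$, of the sets of size $j$ and height $h_j-r$. We claim that
\begin{equation}\label{eq:Dr}
c\{2^{r-1}f\chi_{D_r}>s\}\le4q_0\,c\{f>s\},\qquad s>0.
\end{equation}
On a set of size $j$ contained in $D_r$ we have $2^{r-1}f\le2^{h_j-1}$. So only the sizes $j$ with $2^{h_j-1}>s$ contribute to the left side, and each contributes at most $q_02^j$. For such $j$ we have $A_j\subset\{f>s\}$, and therefore $2^j\le2c\{f>s\}$. Summing the geometric series gives (\ref{eq:Dr}).

By (\ref{eq:dil}), $\|f\chi_{D_r}\|_X\le8q_0k2^{-r}$. Choose $L$ with $16q_0k2^{-L}\le\eps/2$ and put $D=\bigcup_{r\ge L}D_r$. Since $X$ is complete, $\|f\chi_D\|_X\le\eps/2$. The sets which are not contained in $D$ form a $q_0L$-sparse family $\A$. On such a set, of height $h$, we have $|f_i-P_\A f_i|\le\eta2^h\le2\eta f$. Thus $|f_i-P_\A f_i|\le2\eta f+f\chi_D$ a.e., and the lemma follows.
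\end{proof}

\begin{definition}
A \emph{$(d,\theta,\delta)$-block family} is a countable family $\A$ of disjoint sets with $0<c(A)<\infty$, partitioned into non-empty \emph{blocks} $\A_b$, $b\in B$, with at most $d$ members each, such that the unions $\Omega_b=\bigcup\A_b$ satisfy
\begin{align}
c(A)&\ge\theta\,c(\Omega_b)&&\hbox{for }A\in\A_b,\label{eq:theta}\\
\sum_{b\in B}c(\Omega\cap\Omega_b)&\le(1+\delta)\,c(\Omega)&&\hbox{for every union $\Omega$ of members of $\A$}.\label{eq:add}
\end{align}
\end{definition}

\begin{lemma}\label{lem:gaps}
Given integers $q\ge1$, $R\ge2$ and $\delta>0$, there are $d$ and $\theta>0$ with the following property. Every $q$-sparse family $\A$ contains $(d,\theta,\delta)$-block families $\A^1,\dots,\A^R$ such that each member of $\A$ belongs to exactly $R-1$ of them.
\end{lemma}

\begin{proof}
Choose $G\in\mathbb N$ with $2q2^{-G}\le\delta$. Let $\A^r$ consist of the members of $\A$ whose size $j$ satisfies $\lfloor j/G\rfloor\not\equiv r\pmod R$. The admitted sizes form runs of $(R-1)G$ consecutive integers, separated by gaps of $G$ integers. The blocks are the non-empty families of sets whose sizes lie in one run, and they are ordered as the runs are. We may take $d=qRG$ and $\theta=1/(d2^{RG})$.

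Let $\Omega$ be a union of members of $\A^r$ which meets $\Omega_b$, and let $j_0$ be the first integer in the run of $b$. Then $c(\Omega)>2^{j_0-1}$, so that
\[
\sum_{b'<b}c(\Omega\cap\Omega_{b'})\le q\sum_{j\le j_0-G-1}2^j=q2^{j_0-G}\le\delta\,c(\Omega).
\]
Hence $\sum_{b'\le b}c(\Omega\cap\Omega_{b'})\le(1+\delta)c(\Omega)$. Taking the supremum over such $b$ gives (\ref{eq:add}).
\end{proof}

The next lemma is the only place where the hypothesis on $E$ is used.

\begin{lemma}\label{lem:key}
Let $E$ have the order $\lambda$-UAP. Given $k,d,\theta,\delta$ and $\dim Y$, there is $N$ with the following property. For every $(d,\theta,\delta)$-block family $\A$ and all $g_1,\dots,g_k\in X_\A$, there is an operator $\tilde S$ on $X_\A$ of rank at most $N$ which fixes every $g_i$ and satisfies
\[
\|\tilde S_Y\|\le(1+\delta)^5(\lambda+\delta).
\]
\end{lemma}

\begin{proof}
a) \emph{Types of blocks.} Write $\A_b=\{A_{b,1},\dots,A_{b,d_b}\}$ and $\gamma_b=c(\Omega_b)$, and put
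\[
c_b(\sigma)=\gamma_b^{-1}\,c\Big(\bigcup_{i\in\sigma}A_{b,i}\Big),\qquad\sigma\subset\{1,\dots,d_b\}.
\]
By (\ref{eq:theta}), $c_b(\sigma)\in[\theta,1]$ for $\sigma\ne\emptyset$. Hence $B$ splits into classes $B_1,\dots,B_r$, with $r$ bounded in terms of $d,\theta,\delta$, such that $d_b=d_{b'}$ and $c_b\le(1+\delta)c_{b'}$ whenever $b,b'$ are in the same class. Fix a representative in each class, and let $\bar b$ denote the representative of the class of $b$.

For $y=(y_i)\in Y^{d_b}$ let $\rho_b(y)$ be the decreasing function on $(0,1)$ with distribution function $s\mapsto c_{\bar b}\{i:\|y_i\|_Y>s\}$. It equals $\max_i\|y_i\|_Y$ on $(0,\theta)$. With $g=\sum_i\|y_i\|_Y\chi_{A_{\bar b,i}}$ we have
\[
\int_0^\tau\rho_b(y)\,dm=\gamma_{\bar b}^{-1}\int_0^{W^{-1}(\gamma_{\bar b}\tau)}g^*w\,dm,\qquad0<\tau\le1 .
\]
Since $w$ is decreasing, this expression is a norm in $y$ for each $\tau$.

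Fix an integer $H\ge(1+1/\delta)/\theta$. For $l\le H$ let $\rho_{b,l}(y)$ be the mean of $\rho_b(y)$ on $((l-1)/H,l/H)$, and let $\bar\rho_b(y)$ be the step function with these values. Then
\[
K_{b,l}(y)=\rho_{b,1}(y)+\dots+\rho_{b,l}(y)
\]
is a norm on $Y^{d_b}$ which depends only on $l$ and on the class of $b$. Moreover
\begin{equation}\label{eq:disc}
\bar\rho_b(y)\prec\rho_b(y)\prec(1+\delta)\bar\rho_b(y).
\end{equation}
The first relation is clear. For the second, let $l/H\le\tau\le(l+1)/H$. If $(l+1)/H\le\theta$, the two functions agree on $(0,\tau)$. Otherwise $l\ge1/\delta$, and
\[
\int_0^\tau\rho_b(y)\le\frac{l+1}l\int_0^{l/H}\rho_b(y)\le(1+\delta)\int_0^\tau\bar\rho_b(y).
\]

b) \emph{A model in $E$.} By (\ref{eq:add}), $\sum_b\gamma_b\le(1+\delta)m(J)$. So we may choose disjoint intervals $J_b\subset J$ of length $\gamma_b/(1+\delta)$. Let $J_{b,l}$ and $F$ be as in section \ref{sec:step}. For a $Y$-valued function $x=\sum_{b,i}x_{b,i}\chi_{A_{b,i}}$ put $x_b=(x_{b,i})_i\in Y^{d_b}$ and
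\[
\Phi(x)=\sum_{b,l}\rho_{b,l}(x_b)\chi_{J_{b,l}} .
\]
We claim that
\begin{equation}\label{eq:model}
(1+\delta)^{-1}\|\Phi(x)\|_E\le\|x\|_{X(Y)}\le(1+\delta)^3\|\Phi(x)\|_E .
\end{equation}
Let $\Psi(x)$ be the function obtained by transporting each $\rho_b(x_b)$ affinely from $(0,1)$ to $J_b$. By (\ref{eq:disc}) and Fact \ref{fact:maj}(ii), $\Phi(x)\prec\Psi(x)\prec(1+\delta)\Phi(x)$. Now let $s>0$, $\Omega=\{\|x(\cdot)\|_Y>s\}$ and $\sigma_b=\{i:\|x_{b,i}\|_Y>s\}$. Then
\[
d_{\Psi(x)}(s)=\sum_b\frac{\gamma_b}{1+\delta}\,c_{\bar b}(\sigma_b),\qquad \gamma_bc_b(\sigma_b)=c(\Omega\cap\Omega_b).
\]
The comparison of $c_b$ with $c_{\bar b}$, the subadditivity of $c$ and (\ref{eq:add}) give
\[
(1+\delta)^{-2}c(\Omega)\le d_{\Psi(x)}(s)\le(1+\delta)c(\Omega).
\]
Thus (\ref{eq:model}) follows from Fact \ref{fact:maj}(i).

On $J_b$ we have $\Phi(x)\le\max_i\|x_{b,i}\|_Y$, with equality on $J_{b,1}$. Therefore $x\in X(Y)$ if and only if $(\max_i\|x_{b,i}\|_Y)_b\in F$. The same argument applies to scalar functions. It identifies $X_\A$, as a vector space, with the set of $d$-tuples $(x_{\cdot,1},\dots,x_{\cdot,d})\in F^d$ such that $x_{b,i}=0$ for $i>d_b$.

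c) \emph{The operator.} A norm on a space of dimension at most $d\dim Y$ is determined up to the factor $1+\delta$ by $n_0$ functionals, where $n_0$ depends only on $d\dim Y$ and $\delta$. Put $n=Hn_0$, and fix a map $j\mapsto l(j)$ from $\{1,\dots,n\}$ to $\{1,\dots,H\}$ which takes each value $n_0$ times. Choose linear functionals $\xi_{b,j}$ on $Y^{d_b}$, depending only on $j$ and on the class of $b$, such that
\begin{equation}\label{eq:norming}
\max_{l(j)=l}|\xi_{b,j}(y)|\le K_{b,l}(y)\le(1+\delta)\max_{l(j)=l}|\xi_{b,j}(y)|
\end{equation}
for all $y\in Y^{d_b}$ and $l\le H$.

Let $S$ be given by Lemma \ref{lem:tensor} for the classes $B_t$ and the $kd$ coordinate sequences of $g_1,\dots,g_k$. Define $\tilde S$ by applying $S$ to each of the $d$ coordinate sequences. Since $d_b$ is constant on each class, Lemma \ref{lem:tensor}(ii) shows that $\tilde S$ maps $X_\A$ into itself. It fixes the $g_i$, and its rank is at most $d\operatorname{rank}S$.

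d) \emph{The norm of the operator.} Let $x\in X_\A\otimes Y$ and $z=\tilde S_Yx$. Put $\zeta_j(b)=\xi_{b,j}(x_b)$. The sequence $\zeta_j$ is a linear combination of scalar coordinate sequences of $x$, each multiplied by some $\chi_{B_t}$. So Lemma \ref{lem:tensor}(ii) yields
\begin{equation}\label{eq:commute}
\xi_{b,j}(z_b)=(S\zeta_j)(b).
\end{equation}
We spread $\zeta_j$ over the indices $l\le H$ by setting
\[
u_{l,j}(b)=\frac{\zeta_j(b)}{K_{b,l(j)}(x_b)}\,\rho_{b,l}(x_b),
\]
with $u_{l,j}(b)=0$ if $x_b=0$. By (\ref{eq:norming}), $|u_{l,j}(b)|\le\rho_{b,l}(x_b)$. Consequently $u_{l,j}\in F$ and
\[
\tn{(u_{l,j})}\le\|\Phi(x)\|_E,\qquad\sum_{l\le l(j)}u_{l,j}=\zeta_j .
\]
Let $v_l(b)=\max_j|(Su_{l,j})(b)|$. By (\ref{eq:norming}) and (\ref{eq:commute}), for every $l'\le H$,
\[
\sum_{l\le l'}\rho_{b,l}(z_b)\le(1+\delta)\max_{l(j)=l'}|(S\zeta_j)(b)|\le(1+\delta)\sum_{l\le l'}v_l(b).
\]
The numbers $\rho_{b,l}(z_b)$ decrease in $l$, so this is a submajorization on $J_b$. By Fact \ref{fact:maj}(ii), $\Phi(z)\prec(1+\delta)\sum_{b,l}v_l(b)\chi_{J_{b,l}}$. Hence Lemma \ref{lem:tensor}(iii) gives
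\[
\|\Phi(z)\|_E\le(1+\delta)\tn{(Su_{l,j})}\le(1+\delta)(\lambda+\delta)\|\Phi(x)\|_E .
\]
Together with (\ref{eq:model}), this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We verify condition (i) of Lemma \ref{lem:crit}. Given $k$ and $\eps$, choose $R$ and $\delta$ such that
\[
\frac R{R-1}(1+\delta)^5(\lambda+\delta)\le\lambda+\eps .
\]
Let $f_1,\dots,f_k$ be in the unit ball of $X$. Take $\A$ from Lemma \ref{lem:sparse} and $\A^1,\dots,\A^R$ from Lemma \ref{lem:gaps}. For each $r\le R$, let $\tilde S^r$ be the operator of Lemma \ref{lem:key} on $X_{\A^r}$ which fixes the functions $P_{\A^r}f_i$. Put
\[
T=\frac1{R-1}\sum_{r=1}^R\tilde S^rP_{\A^r}.
\]
The projections $P_{\A^r}$ are positive contractions, so $\|T_Y\|\le\lambda+\eps$. Since $\sum_rP_{\A^r}=(R-1)P_\A$, we have $Tf_i=P_\A f_i$, and thus $\|Tf_i-f_i\|_X\le\eps$. The rank of $T$ is at most $RN$. None of the parameters $q,R,\delta,d,\theta,N$ depends on $w$ or on the functions $f_i$.
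\end{proof}

\section{K\"othe duality and spaces $Q_{E,w}$}\label{sec:Q}

In \cite{KR} the norm of $Q_{E,w}$ is defined by
\[
\|f\|_{Q_{E,w}}=\inf\{\|(g^*/w)\circ W^{-1}\|_E:\ f\prec g\}.
\]
It is proved there that $(\Lambda_{E,w})'=Q_{E',w}$, and that $(\Lambda_{E',w})'=Q_{E,w}$ when $E$ has the Fatou property, both with equal norms \cite[Corollary 6.16 and Proposition 6.12]{KR}.

\begin{proposition}\label{prop:dual}
If a fully symmetric space $E$ has the order $\lambda$-UAP, then so does its K\"othe dual $E'$.
\end{proposition}

\begin{proof}
Theorem \ref{th:main} with $w=1$ shows that $E(\ell_1^n)$ has the $\lambda$-UAP. By Fact \ref{fact:He}(i), so does its dual. This dual is the space of $n$-tuples in $E^*$ with the norm $\big\||x_1^*|\vee\dots\vee|x_n^*|\big\|$ \cite[\S1.d]{LT2}. The space $E'$ is isometrically a band in $E^*$. The band projection, applied to each coordinate, is a contractive projection onto $E'(\ell_\infty^n)$.
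\end{proof}

\begin{theorem}\label{th:Q}
Let $E$ have the order $\lambda$-UAP. Then $Q_{E',w}$ has the order $\lambda$-UAP. If $E$ has the Fatou property, then $Q_{E,w}$ also has the order $\lambda$-UAP.
\end{theorem}

\begin{proof}
For the first statement apply Theorem \ref{th:main} to $E$, and then Proposition \ref{prop:dual} to $\Lambda_{E,w}$. For the second, apply the first statement to $E'$, which is allowed by Proposition \ref{prop:dual}.
\end{proof}

\begin{corollary}\label{cor:all}
Let $X$ be one of the spaces in Theorems \ref{th:main} and \ref{th:Q}, and let $Z$ be a closed ideal in $X$. Then $Z$, $X/Z$ and all their successive Banach duals have the $\lambda$-UAP.
\end{corollary}

\begin{proof}
The annihilator $Z^\perp=(X/Z)^*$ is a band in $X^*$, and $Z^*$ is isometric to the complementary band. Both are ranges of contractive projections on $X^*$. It remains to use Fact \ref{fact:He}(i).
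\end{proof}

\section{Applications to Orlicz-Lorentz spaces}\label{sec:OL}

Let $\ph:[0,\infty)\to[0,\infty)$ be convex, with $\ph(0)=0$ and $\ph>0$ on $(0,\infty)$. We write $I_\ph(f)=\int_J\ph(|f|)\,dm$ and equip $L_\ph$ with the Luxemburg norm. Then $\Lambda_{L_\ph,w}$ is the Orlicz-Lorentz space $\Lambda_{\ph,w}$, with the Luxemburg norm of the modular $\int_I\ph(f^*)w\,dm$.

\begin{theorem}\label{th:OL}
For all $\ph$ and $w$, the space $\Lambda_{\ph,w}$ and its K\"othe dual have the order $32$-UAP. If $L_\ph$ is superreflexive, they have the order $1$-UAP.
\end{theorem}

We have to check the hypothesis of Theorem \ref{th:main} for $E=L_\ph$. The following lemma does this up to a remainder of small modular.

\begin{lemma}\label{lem:Orlicz}
For every $\eta>0$ there is $N$ with the following property. If $g\ge0$ and $I_\ph(g)\le1$, then there are a partition $\supp g=D\cup R$ with $I_\ph(g\chi_R)\le\eta$, and a positive operator $T$ on $L_\ph$ of rank at most $N$, such that $Tx=\chi_DT(\chi_Dx)$, $Tg=g\chi_D$, and
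\[
I_\ph(Tx/32)\le I_\ph(x\chi_D)+\eta\qquad\hbox{whenever }x\ge0,\ I_\ph(x)\le1.
\]
\end{lemma}

\begin{proof}
Let $d\pi=\ph(g)\,dm$, a measure of mass at most $1$. For $j\in\mathbb Z$ define $u_j>0$ on $\supp g$ by $\ph(u_jg)=4^j\ph(g)$, and let $v_j$ be the integer power of $4$ such that $v_j\le u_j<4v_j$. By convexity $u_j\le u_{j+1}\le4u_j$. Hence $v_0=1$ and $v_{j+1}/v_j\in\{1,4\}$.

Choose $n$ with $4^{-n}\le\eta$. The functions $v_j$, $-n\le j\le3n$, are constant on the cells of a partition of $\supp g$ into at most $2^{4n}$ sets. Let $R$ be the union of the cells $C$ with $\pi(C)<4^{-3n}$, so that $\pi(R)\le4^{-n}$. Summing over the remaining cells, put
\[
Tx=\sum_C\xi_C(x)\,g\chi_C,\qquad\xi_C(x)=\frac1{\pi(C)}\int_C\frac xg\,d\pi .
\]
Let $x\ge0$ and $I_\ph(x)\le1$. By convexity $\ph(x)\ge4^j\ph(g)\big(\frac x{u_jg}-1\big)$ on $\supp g$. Integrating over $C$ we get
\begin{equation}\label{eq:cell}
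I_\ph(x\chi_C)\ge4^j\pi(C)\Big(\frac{\xi_C(x)}{4v_j}-1\Big),\qquad-n\le j\le3n.
\end{equation}
For $j=3n$ this gives $\xi_C(x)\le8v_{3n}$. In particular $\xi_C$ is a bounded functional. Let $j\ge-n$ be the least index with $\xi_C(x)\le8v_j$. Then $I_\ph(\xi_C(x)g\chi_C/8)\le4^j\pi(C)$. If $j>-n$, then (\ref{eq:cell}) for $j-1$ gives $4^j\pi(C)\le4I_\ph(x\chi_C)$. In either case
\[
I_\ph(\xi_C(x)g\chi_C/8)\le4I_\ph(x\chi_C)+\eta\pi(C).
\]
Divide by $4$, use convexity, and sum over the cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:OL}]
Fix $L\in\mathbb N$ and $\eta>0$. Let $g\ge0$ have norm at most $1$, and put $R_0=\supp g$. Suppose that $i<L$ and that $R_i$ satisfies $I_\ph(2^ig\chi_{R_i})\le1$. Lemma \ref{lem:Orlicz}, applied to $2^ig\chi_{R_i}$, gives a set $R_{i+1}\subset R_i$ with $I_\ph(2^ig\chi_{R_{i+1}})\le\eta$ and an operator living on $R_i\setminus R_{i+1}$.

If $I_\ph(2^{i+1}g\chi_{R_{i+1}})\le1$, we continue. Otherwise $\|g\chi_{R_{i+1}}\|\ge2^{-i-1}$, so there is a positive functional $\xi$ with $\xi(g\chi_{R_{i+1}})=1$ and $\|\xi\|\le2^{i+1}$. In this case we add the operator $x\mapsto\xi(x\chi_{R_{i+1}})g\chi_{R_{i+1}}$ and stop. On the unit ball, one half of the value of this last operator has modular at most $\eta$. If the process reaches $i=L$ without stopping, then $\|g\chi_{R_L}\|\le2^{-L}$.

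The operators so obtained live on disjoint sets. Their sum $T^g$ is positive, lives on $\supp g$, has rank bounded in terms of $L$ and $\eta$, and satisfies
\[
\|T^gg-g\|\le2^{-L},\qquad I_\ph(T^gx/32)\le I_\ph(x\chi_{\supp g})+(L+1)\eta
\]
for $x\ge0$ with $I_\ph(x)\le1$. For disjoint non-negative $g_1,\dots,g_k$ in the unit ball, the operator $\sum_iT^{g_i}$ therefore has norm at most $32(1+k(L+1)\eta)$. Choosing first $L$ and then $\eta$, we see from Lemma \ref{lem:crit}(ii) that $L_\ph$ has the order $32$-UAP.

If $L_\ph$ is superreflexive, then so is each $L_\ph(\ell_\infty^n)$, and Fact \ref{fact:He}(ii) replaces $32$ by $1$. Theorems \ref{th:main} and \ref{th:Q} finish the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Lorentz and Marcinkiewicz spaces]\label{ex:LM}
\emph{The spaces $\Lambda_{p,w}$, $1\le p<\infty$, their K\"othe duals and the Marcinkiewicz spaces $M_W$ have the order $1$-UAP. These spaces, their closed ideals, their quotients by closed ideals, and all successive duals of these have the metric approximation property.}
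\end{example}

\begin{proof}
We have $\Lambda_{p,w}=\Lambda_{L_p,w}$ and $M_W=Q_{L_\infty,w}$ with equal norms \cite[Example 9.2]{KR}. Apply Example \ref{ex:Lp}, Theorems \ref{th:main} and \ref{th:Q}, and Corollary \ref{cor:all}.
\end{proof}

This covers weak $L_p$, $1<p<\infty$, with the norm $\sup_t t^{1/p-1}\int_0^tf^*$. It also covers $\exp L$ and the space $M_{1,\infty}$, which correspond to $W(t)=t\log(e/t)$ on $(0,1)$ and $W(t)=\log(1+t)$ on $(0,\infty)$. The Lorentz and Marcinkiewicz sequence spaces have the $1$-UAP as well: take $w$ constant on the intervals $(n-1,n)$ and average over these intervals. By iteration, the Marcinkiewicz-Lorentz spaces $\Lambda_{M_{W_2},w_1}$ of \cite[Example 2.5]{KR} have the order $1$-UAP.

Since the Riesz projection is bounded on weak $L_p$ of the circle, the Hardy space built on weak $L_p$ has the UAP too, and so does its dual. Approximation in Hardy spaces built on separable function spaces is studied in \cite{KS}.

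\begin{example}[Arbitrary weights]
\emph{Let $1<p<\infty$ and let $v\ge0$ be a non-zero locally integrable weight on $(0,\infty)$. If the classical Lorentz space $\Lambda_{p,v}$ is normable, then it has the $\lambda$-UAP for some $\lambda$.}
\end{example}

\begin{proof}
By Sawyer's theorem \cite{Sa}, normability is equivalent to the condition $B_p$: $\int_t^\infty v(x)x^{-p}dx\le Ct^{-p}V(t)$, where $V(t)=\int_0^tv$. By \cite{AM} this implies $B_s$ for some $s\in(1,p)$. Hence $V(t)/t^s$ is equivalent to a decreasing function, and $V^{1/s}$ is equivalent to a concave function $W$ with $W(0^+)=0$. Adding $t/(1+t)$ if necessary, we may assume that $w=W'$ is positive. With $r=p/s\in(1,p)$,
\[
\int_0^\infty(f^*)^pv\,dm\asymp\int_0^\infty y^{p-1}W(d_f(y))^{p/r}\,dy\asymp\|f^*\circ W^{-1}\|^p_{L_{r,p}(J)} .
\]
Up to an equivalent norm, $L_{r,p}(J)$ is the K\"othe dual $E$ of $L_{r',p'}(J)$. The latter is a Lorentz space with the decreasing weight $t^{p'/r'-1}$. So $E$ has the order $1$-UAP by Example \ref{ex:LM}, and $\Lambda_{p,v}=\Lambda_{E,w}$ with equivalent norms.
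\end{proof}

Up to equivalence of norms, the Lorentz and Marcinkiewicz spaces are the smallest and the largest symmetric spaces with a given fundamental function. Our last example shows that their approximation properties are not shared by the intermediate spaces. Its hypothesis excludes only the cases $M_W=L_\infty$ and $M_W=L_1\cap L_\infty$.

\begin{example}[Failure of the approximation property]
\emph{Assume that $w(0^+)=\infty$, or that $I=(0,\infty)$, $W(\infty)=\infty$ and $w(\infty)=0$. Then there is a fully symmetric space $X\subset M_W$ with the Fatou property and with $\phi_{M_W}\le\phi_X\le4\phi_{M_W}$ which fails the approximation property.}
\end{example}

\begin{proof}
Szankowski \cite{Sz} constructed a separable reflexive Banach lattice $Z$ without the approximation property. It is the closure of an increasing union of finite-dimensional sublattices $Z_n$. Let $U=(\bigoplus_nZ_n^*)_\infty$. Restriction embeds $Z^*$ isometrically into $U$, and the pointwise limit along a free ultrafilter is a contractive left inverse. Since $Z^*$ fails the approximation property, so does $U$. Using the normalized atoms of the $Z_n^*$, we view $U$ as a sequence lattice with the Fatou property and $\|u\|_\infty\le\|u\|_U\le\|u\|_1$.

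Choose $t_j\in I$, $j\ge1$, tending rapidly to $0$ in the first case and to $\infty$ in the second, so that there are disjoint sets $A_j\subset I$ of measure $t_j$, and
\[
\frac{W(t_i)}{W(t_j)}\le2^{-i-j},\qquad\frac{W(t_j)/t_j}{W(t_i)/t_i}\le2^{-i-j}\qquad\hbox{whenever }t_i<t_j .
\]
Summing geometric series separately over $t_j\le t$ and over $t_j>t$, we get for $t\in I$,
\begin{equation}\label{eq:geom}
\sum_j\frac{\min(t,t_j)}{W(t_j)}\le\frac{4t}{W(t)},\qquad\sum_j\min(t,t_j)\frac{W(t_j)}{t_j}\le4W(t).
\end{equation}
Put $\kappa_j(f)=W(t_j)^{-1}\int_0^{t_j}f^*$ and
\[
\|f\|_X=\max\{\|f\|_{M_W},\ \|(\kappa_j(f))_j\|_U\}.
\]
This is a fully symmetric norm with the Fatou property. The first inequality in (\ref{eq:geom}) gives $\phi_X(t)\le4t/W(t)=4\phi_{M_W}(t)$.

For $u\in U$ let $f=\sum_ju_jW(t_j)t_j^{-1}\chi_{A_j}$. The second inequality in (\ref{eq:geom}) gives $\|f\|_{M_W}\le4\|u\|_\infty$, and the choice of the $t_j$ gives $\kappa_i(f)\le|u_i|+2^{-i}\|u\|_\infty$. Thus $\|f\|_X\le4\|u\|_U$. The map $f\mapsto(W(t_j)^{-1}\int_{A_j}f\,dm)_j$ is a contraction from $X$ to $U$ and a left inverse of $u\mapsto f$. Hence $U$ is isomorphic to a complemented subspace of $X$.
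\end{proof}

\begin{remark}
This example and Theorem \ref{th:main} with $w=1$ show that some hypothesis on $E$ is needed in (\ref{eq:main}). We do not know whether the ordinary UAP of $E$ would suffice for the UAP of $\Lambda_{E,w}$.
\end{remark}

\end{document}
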